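# Every cellular algebra is the endomorphism algebra of a tilting module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Stroppel and Tubbenhauer constructed cellular bases for endomorphism algebras of tilting modules. We strengthen their theorem to a characterization of cellularity. Over any field, and more generally any Euclidean domain, every cellular algebra is the endomorphism algebra of a tilting module for a quasi-hereditary algebra with duality. The poset, the involution and the cellular basis can all be prescribed. This answers a question of Bellamy and Thiel. We also prove the direct theorem over every commutative ring, including characteristic 2, and show that the converse fails over $k[t^2,t^3]$.

## 1. Introduction

### Previous results

The main theorem of [AST] says that $\operatorname{End}_{U_q}(T)$ is cellular for every tilting module $T$ of a quantum group $U_q$. Its basis consists of maps $T\to T(\lambda)\to T$ through indecomposable tilting modules.

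Bellamy and Thiel [BT] extended the theorem to "standard categories" over a field with a suitable duality. Related extensions are due to Brundan–Stroppel [BS, Theorem 5.10] and Andersen [An]. Cruz [Cr, Theorem 7.5] treats local Noetherian rings, under an indecomposability hypothesis. These results leave two problems.

* **The converse.** Bellamy and Thiel ask: "Is every finite-dimensional split cellular algebra the endomorphism algebra of a tilting object?" They also raise the question of whether the construction yields *all* cellular structures on such an algebra. The difficulty is the duality. Without it, every finite-dimensional algebra is a corner of a quasi-hereditary algebra [DR1].
* **Characteristic 2.** The involution requires a nondegenerate *symmetric* form on $T(\lambda)$. The usual argument for its existence needs $2$ to be invertible. Andersen [An, Remark 2.5(2)] notes that he has no replacement, and that the proof in [AST] also needs characteristic $\ne2$.

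We solve both problems.

### Definitions

Let $R$ be a commutative ring. A *$*$-algebra* is an $R$-algebra, free of finite rank, with an $R$-linear anti-involution. A *projection* is an element $p=p^2=p^*$. The dual $M^\vee=\operatorname{Hom}_R(M,R)$ of a module has the action $(a\xi)(m)=\xi(a^*m)$. A bilinear form on $M$ is *contravariant* if $(am,m')=(m,a^*m')$. It is *unimodular* if it identifies $M$ with $M^\vee$.

A *cellular basis* [GL] of a $*$-algebra $A$, with finite poset $\Lambda$, is a basis $\{c^\lambda_{ij}:\lambda\in\Lambda,\ i,j\in\mathcal I(\lambda)\}$ such that $(c^\lambda_{ij})^*=c^\lambda_{ji}$ and
$$a\,c^\lambda_{ij}\equiv\sum_k r_{ki}(a)\,c^\lambda_{kj}\pmod{A^{<\lambda}},$$
with $r_{ki}(a)$ independent of $j$. For $\Gamma\subset\Lambda$ we write $A^\Gamma$ for the span of the cells in $\Gamma$, and similarly $A^{<\lambda}$, $A^{\le\lambda}$.

A *highest weight algebra* with weight poset $\Lambda$ is a $*$-algebra $Q$ with orthogonal projections $e_\lambda$ and finite sets $X_\lambda\subset Qe_\lambda$ containing $e_\lambda$, such that:

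* the products $xy^*$ with $x,y\in X_\lambda$ form a cellular basis with poset $\Lambda^{\rm op}$;
* $e_\nu x\in\{0,x\}$ for all $\nu$ and all $x\in X_\lambda$.

This is the based form of a split quasi-hereditary algebra with simple-preserving duality; compare [KM], [BS]. Such an algebra has standard modules $\Delta(\lambda)$ and costandard modules $\nabla(\lambda)=\Delta(\lambda)^\vee$ (Section 2). The *weights* of a module $M$ are the $\nu$ with $e_\nu M\neq0$.

A module is *tilting* if it has a finite $\Delta$-filtration and a finite $\nabla$-filtration. A *symmetric tilting module* is a tilting module with a unimodular symmetric contravariant form. Maps between such modules have adjoints $f^*$.

A *$\lambda$-model* is a symmetric tilting module $T_\lambda$ with all weights $\le\lambda$, such that $e_\lambda T_\lambda=Rv_\lambda$ and $(v_\lambda,v_\lambda)=1$. It need not be indecomposable. It has a canonical surjection $\pi:T_\lambda\to\nabla(\lambda)$. A *$\lambda$-frame* of a tilting module $T$ is a family of maps $f_i^\lambda:T\to T_\lambda$ such that the $\pi f^\lambda_i$ form a basis of $\operatorname{Hom}_Q(T,\nabla(\lambda))$.

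### Results

**Theorem A.** *Let $Q$ be a highest weight algebra over any commutative ring $R$.*

1. *A $\lambda$-model exists for every $\lambda$. Every tilting module has a frame with values in any given model.*
2. *For a symmetric tilting module $T$ and any choice of frames, the maps $(f_i^\lambda)^*f_j^\lambda$ form a cellular basis of $\operatorname{End}_Q(T)$ with poset $\Lambda$.*
3. *If $R$ is local, for example a field of any characteristic, then every tilting module admits a unimodular symmetric contravariant form.*

Part 2 adapts the construction of [AST]. The new point in Theorem A is the construction of the forms without dividing by $2$. Our main result is the converse.

**Theorem B.** *Let $R$ be a Euclidean domain, for example a field, a discrete valuation ring, $\mathbb Z$ or $k[q^{\pm1}]$. Let $A$ be a $*$-algebra with a cellular basis $\{c^\lambda_{ij}\}$ and poset $\Lambda$. Then there exist a highest weight algebra $Q$ with weight poset $\Lambda$, a symmetric tilting $Q$-module $T$, frames $f^\lambda_i$, and a $*$-isomorphism*
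$$A\cong\operatorname{End}_Q(T),\qquad c^\lambda_{ij}\mapsto (f_i^\lambda)^*f_j^\lambda .$$
*Over a field, one can instead use the indecomposable tilting modules as models. The basis is then recovered modulo lower cells.*

**Corollary.** *An algebra over a field is cellular if and only if it is the endomorphism algebra of a tilting module for a highest weight algebra.*

Thus both questions of [BT] have positive answers. Some hypothesis on $R$ is necessary in Theorem B.

**Theorem C.** *For any field $k$, there is a cellular algebra of rank $3$ over $k[t^2,t^3]$ that is not the endomorphism algebra of a symmetric tilting module for any highest weight algebra.*

To prove Theorem B we embed $A$ as a corner in a highest weight algebra, one cell at a time, and then apply Ringel duality [Ri]. Building quasi-hereditary algebras by successive extensions goes back to [DR2]. Our main device is to encode the attachment of a cell by two Lagrangian submodules of a symplectic module. Such a pair can be extended from a corner to the whole algebra.

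## 2. Standard facts

Let $Q$ be a highest weight algebra. Its cell ideals $Q^{>\lambda}=\sum_{\nu>\lambda}Qe_\nu Q$ are idempotent, and $Q=\sum_\nu Qe_\nu Q$. So a module without weights is zero.

The cell module $\Delta(\lambda)=Qe_\lambda/Q^{>\lambda}e_\lambda$ has the basis $X_\lambda$, and its weight spaces are free. Its weights are $\le\lambda$, because $e_\nu Qe_\lambda\subset Q^{\ge\nu}\cap Q^{\ge\lambda}$. The left and right cellular rules give
$$e_\lambda Qe_\lambda=Re_\lambda\oplus e_\lambda Q^{>\lambda}e_\lambda .$$

Let $p$ be a projection with $px\in\{0,x\}$ for all $x\in\bigcup X_\nu$. Then $Qp$ has a $\Delta$-filtration, with one factor $\Delta(\nu)$ for each $x\in X_\nu$ fixed by $p$. Likewise $Q^{>\lambda}e_\lambda$ is filtered by modules $\Delta(\nu)$ with $\nu>\lambda$.

For a module $M$, put $M[\lambda]=e_\lambda M/e_\lambda Q^{>\lambda}M$.

**Lemma 1.**

(a) *$\operatorname{Hom}(\Delta(\lambda),N)=0$ if $\lambda$ is not a weight of $N$, and $\operatorname{Ext}^1(\Delta(\lambda),N)=0$ if $N$ has no weight $>\lambda$.*

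(b) *$\operatorname{Ext}^1(\Delta(\lambda),\nabla(\nu))=0$ for all $\lambda,\nu$.*

(c) *If $M$ is $\Delta$-filtered, then $Q^{>\lambda}M$ is filtered by modules $\Delta(\nu)$ with $\nu>\lambda$. Moreover $M[\lambda]$ is free and $\operatorname{Hom}(M,\nabla(\lambda))=M[\lambda]^\vee$.*

*Proof.* Part (a) follows from the presentation of $\Delta(\lambda)$, since $Q^{>\lambda}e_\lambda$ is generated by vectors of weights $>\lambda$.

Part (b) follows from (a) unless $\nu>\lambda$. In that case, dualize the extension and apply (a).

For (c), use (a) to reorder the filtration. Put the factors with $\nu>\lambda$ at the bottom, followed by the copies of $\Delta(\lambda)$. The first group forms $Q^{>\lambda}M$, and the second supplies a basis of $M[\lambda]$. Finally,
$$\operatorname{Hom}(M,\nabla(\lambda))=\operatorname{Hom}(\Delta(\lambda),M^\vee)=\{\xi\in e_\lambda M^\vee:Q^{>\lambda}\xi=0\}=M[\lambda]^\vee.\qquad\square$$

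For a $\lambda$-model, the same reordering shows that $e_\lambda\mapsto v_\lambda$ embeds $\Delta(\lambda)$ in $T_\lambda$, with cokernel filtered by modules $\Delta(\nu)$, $\nu<\lambda$. The dual map
$$\pi:T_\lambda\to\nabla(\lambda),\qquad \pi(t)(x)=(t,xv_\lambda),$$
is onto, with kernel filtered by modules $\nabla(\nu)$, $\nu<\lambda$. By (b), every map from a tilting module $T$ to $\nabla(\lambda)$ lifts through $\pi$. Hence frames exist.

For $f:T\to T_\lambda$, the functional on $T[\lambda]$ corresponding to $\pi f$ is $[f]:t\mapsto(ft,v_\lambda)$. So $(f_i)$ is a frame exactly when the $[f_i]$ form a basis of $T[\lambda]^\vee$.

## 3. Proof of Theorem A

### Part 1

It remains to construct a $\lambda$-model. Suppose that $M$ is $\Delta$-filtered, has all weights $\le\lambda$, and carries a symmetric contravariant form $b$. Suppose that $b$ is unimodular on $e_\kappa M$ for all $\kappa$ in an upward closed set $\Pi$. We start with $M=\Delta(\lambda)$, the form defined by $x^*y\equiv b(x,y)e_\lambda$ modulo $Q^{>\lambda}$, and $\Pi=\{\kappa:\kappa\not<\lambda\}$. We enlarge $\Pi$ by one element, without changing the weight spaces indexed by $\Pi$ or their forms.

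Let $\nu$ be maximal outside $\Pi$. Put
$$\varepsilon=e_\nu,\quad I=Q^{>\nu},\quad Y=\varepsilon M^\vee,\quad P=Q\varepsilon\otimes Y,\quad Z=I\varepsilon\otimes Y.$$
Let $\theta:P\to M^\vee$ be the action map. The kernel and cokernel of $b:M\to M^\vee$ have no weights in $\Pi$. By Lemma 1(a), $\operatorname{Hom}(Z,\operatorname{coker}b)=0=\operatorname{Ext}^1(Z,\ker b)$. So there is a module map $\psi:Z\to M$ with $b\psi=\theta|_Z$.

Write $u\mapsto u_I$ for the projection of $\varepsilon Q\varepsilon=R\varepsilon\oplus\varepsilon I\varepsilon$ onto its second summand. Define a contravariant form on $P$ by
$$b_P(p\otimes y,\,q\otimes y')=y\big(\psi((p^*q)_I\otimes y')\big).$$
For $w\in P$ and $z\in Z$ we have $b_P(w,z)=\theta(w)(\psi z)$. In particular $b_P(z,z')=b(\psi z,\psi z')$ is symmetric on $Z$. Since $I=I^2$, the products $p^*q$ with $p,q\in I\varepsilon$ span $\varepsilon I\varepsilon$. Hence $y(\psi(u\otimes y'))=y'(\psi(u^*\otimes y))$ for all $u\in\varepsilon I\varepsilon$, and $b_P$ is symmetric on all of $P$.

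Give $M\oplus P$ the symmetric contravariant form
$$\big((m,w),(m',w')\big)=b(m,m')+\theta(w)(m')+\theta(w')(m)+b_P(w,w').$$
The submodule $\{(-\psi z,z):z\in Z\}$ lies in its radical. The quotient $M'$ by this submodule contains $M$, and $M'/M=\Delta(\nu)\otimes Y$. So the weight spaces indexed by $\Pi$ are unchanged. On $\varepsilon M'=\varepsilon M\oplus(\varepsilon\otimes Y)$ the Gram matrix is $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$, which is invertible.

When $\Pi=\Lambda$, the kernel and cokernel of $b$ have no weights and therefore vanish. Then $M\cong M^\vee$ is tilting, and it is a $\lambda$-model.

### Part 2

Put $c^\lambda_{ij}=(f_i^\lambda)^*f_j^\lambda$, so that $(c^\lambda_{ij})^*=c^\lambda_{ji}$. For a downward closed set $\Gamma$, let $\mathcal E_\Gamma$ be the $*$-stable ideal of endomorphisms of $T$ vanishing on all $e_\nu T$ with $\nu\notin\Gamma$. We show by induction that the $c^\nu_{ij}$ with $\nu\in\Gamma$ form a basis of $\mathcal E_\Gamma$. We have $\mathcal E_\emptyset=0$.

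Let $\lambda$ be maximal in $\Gamma$. If $a\in\mathcal E_\Gamma$, then $a$ and $a^*$ kill $Q^{>\lambda}T$. So $(t,at')$ defines a bilinear form on $T[\lambda]$. This gives a map
$$\mathcal E_\Gamma\to T[\lambda]^\vee\otimes T[\lambda]^\vee$$
with kernel $\mathcal E_{\Gamma\setminus\{\lambda\}}$. It sends the $c^\lambda_{ij}$ to the basis $[f_i^\lambda]\otimes[f_j^\lambda]$, which completes the induction.

For any endomorphism $a$, write $[f^\lambda_ia^*]=\sum_kr_{ki}(a)[f^\lambda_k]$. Take $\Gamma=\{\nu:\nu\le\lambda\}$. Then $ac^\lambda_{ij}-\sum_kr_{ki}(a)c^\lambda_{kj}$ lies in the kernel above. This proves cellularity. The argument also shows:

$(\dagger)$ *Modulo lower cells, $c^\lambda_{ij}$ depends only on $[f^\lambda_i]$ and $[f^\lambda_j]$.*

### Part 3

Let $T$ be tilting. Suppose that a symmetric contravariant form $b$ on $T$ is unimodular on the weight spaces indexed by an upward closed set $\Pi$. We start with $b=0$ and $\Pi=\emptyset$. Let $\lambda$ be maximal outside $\Pi$.

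The map $b:Q^{>\lambda}T\to Q^{>\lambda}T^\vee$ is onto, and its kernel has no weights in $\Pi$. Since $T^\vee$ is $\Delta$-filtered, Lemma 1(a),(c) shows that the map splits. Its kernel is then a quotient of $Q^{>\lambda}T$ without weights $>\lambda$, so it is zero.

Put $V=e_\lambda T$ and $U=e_\lambda Q^{>\lambda}T$. Since $T^\vee[\lambda]$ is free, $b$ maps $U$ isomorphically onto a direct summand of $V^\vee$. Over the residue field, the radical of $\bar b$ on $\bar V$ therefore meets $\bar U$ trivially. Choose a complement to this radical containing $\bar U$. Choose a symmetric form which is nondegenerate on the radical and has that complement as its own radical. Adding it to $\bar b$ gives a nondegenerate form.

The added form is defined on $\bar V/\bar U$. Lift it to $\sum g_{ij}[f_i^\lambda]\otimes[f_j^\lambda]$, with $g$ a symmetric matrix over $R$. Then
$$b(t,t')+\sum_{i,j} g_{ij}\,(f_i^\lambda t,f_j^\lambda t')$$
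is unimodular on the weight spaces indexed by $\Pi\cup\{\lambda\}$. Induction finishes the proof. $\square$

Over a field, part 3 and a rescaling make each indecomposable tilting module $T(\lambda)$ a $\lambda$-model. With these models, part 2 is the construction of [AST].

**Quantum groups.** A finite-dimensional $U_q$-module of type 1 is a module over the generalized $q$-Schur algebra of a finite saturated set of dominant weights [Do]. By [DG], that algebra has an anti-involution fixing the weight idempotents $1_\lambda$, and a cellular basis $u1_\lambda u'^*$. Here $u,u'$ run over homogeneous lifts of a weight basis of the Weyl module, one of which is $1$. So it is a highest weight algebra whose standard modules are the Weyl modules. Theorem A therefore gives the theorem of [AST] in every characteristic, including $2$.

## 4. Cell extensions and Lagrangians

In Sections 4–6, $R$ is a Euclidean domain and all modules are free of finite rank over $R$.

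A *cell extension* of a $*$-algebra $B$ consists of:

* a surjective $*$-homomorphism $E\to B$;
* an $E$-module $N$ with a symmetric contravariant form $\varphi$, possibly degenerate;
* an identification of the kernel with $N\otimes N$, such that
$$a(n\otimes m)=an\otimes m,\qquad (n\otimes m)^*=m\otimes n,\qquad (n\otimes m)n'=\varphi(m,n')n .$$

For example, if $\mu$ is a minimal cell of a cellular algebra $A$, then $A\to A/A^{\le\mu}$ is a cell extension. Here $N$ is the cell module with its usual form [GL, §2].

We use two operations.

* **Corners.** If $p\in E$ is a projection with image $\bar p$, then $pEp\to\bar pB\bar p$ is a cell extension with module $pN$.
* **Stabilization.** Let $U$ be an $R$-module with a unimodular symmetric form, on which $E$ acts by zero. The three rules above make
$$E[U]=E\oplus(N\otimes U)\oplus(U\otimes N)\oplus(U\otimes U)$$
a cell extension of $B$ with module $N\perp U$. Its unit is the sum of $1_E$ and the identity of $U\otimes U\cong\operatorname{End}_R(U)$. Its corner at $1_E$ is $E$.

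A *symplectic* module $H$ has a unimodular alternating form $\Omega$. A *Lagrangian* is an $R$-submodule $L=L^\perp$. Two Lagrangians are *transversal* if $H$ is their direct sum. We write $\mathbb H(P)=P^\vee\oplus P$ for the hyperbolic symplectic module.

A *$B$-quadruple* $(H,L,L',W)$ consists of a $B$-module $H$ with a contravariant symplectic form, two Lagrangian $B$-submodules $L,L'$, and a Lagrangian $W$ transversal to both. We do not require $W$ to be $B$-stable.

**Lemma 2.** *$B$-quadruples correspond to cell extensions $E\to B$ equipped with a unital algebra section $s$, which need not commute with $*$. Under this correspondence $L=N$, with $B$ acting through $s$. Moreover:*

(a) *If $p\in B$ is a projection and $pW\subset W$, then $s(p)$ is a projection. Its corner corresponds to $(pH,pL,pL',pW)$.*

(b) *Add to the quadruple of $E$ a quadruple $(H_1,L_1,L_1',W_1)$ in which $L_1,L_1'$ are transversal. The resulting cell extension of $B$ has $E$ as a corner.*

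*Proof.* Given a quadruple, put $N=L$ and identify $W$ with $N^\vee$, so that
$$\Omega((n,\xi),(n',\xi'))=\xi'(n)-\xi(n').$$
Then $L'$ is the graph of a symmetric map $\varphi:N\to N^\vee$. An element $b$ acts on $N\oplus N^\vee$ by a matrix $\left(\begin{smallmatrix}\alpha(b)&\beta(b)\\0&\delta(b)\end{smallmatrix}\right)$. The axioms of a quadruple say exactly that $\alpha$ is a representation and that
$$\begin{aligned}
\delta(b)&=\alpha(b^*)^t, & \beta(bb')&=\alpha(b)\beta(b')+\beta(b)\delta(b'),\\
\beta(b^*)&=-\beta(b)^t, & \delta(b)\varphi&=\varphi\alpha(b)+\varphi\beta(b)\varphi .
\end{aligned}\tag{1}$$

Now take a cell extension. Identify $N\otimes N$ with $\operatorname{Hom}_R(N^\vee,N)$, and let $\rho$ be the action on $N$. For $a\in E$ and $h\in N\otimes N$, the axioms give
$$ah=\rho(a)h,\quad ha=h\rho(a^*)^t,\quad h^*=h^t,\quad\rho(h)=h\varphi,\quad\rho(a^*)^t\varphi=\varphi\rho(a).$$
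Given a section $s$, the map $s'(b)=s(b^*)^*$ is another algebra section. Put $\alpha=\rho s$, $\delta(b)=\alpha(b^*)^t$ and $\beta=s'-s$. Then $\beta(b)^*=-\beta(b^*)$ and $\beta(bb')=s(b)\beta(b')+\beta(b)s'(b')$. Together with contravariance for $s'(b)$, this gives (1). Writing $(b,h)=s(b)+h$ and $\gamma=\delta-\varphi\beta$, we get
$$\begin{aligned}
(b,h)(b',h')&=(bb',\ \alpha(b)h'+h\gamma(b')+h\varphi h'),\\
(b,h)^*&=(b^*,\ \beta(b^*)+h^t),\qquad \rho(b,h)=\alpha(b)+h\varphi.
\end{aligned}\tag{2}$$

Conversely, assume (1) and define $E=B\oplus(N\otimes N)$ by (2). The map $\gamma$ is a representation, being the action on $H/L'$, and $\gamma(b)\varphi=\varphi\alpha(b)$. Hence
$$(b,h)\mapsto\left(b,\begin{pmatrix}\alpha(b)+h\varphi&h\\0&\gamma(b)\end{pmatrix}\right)$$
is injective and multiplicative. So $E$ is associative and $\rho$ is a representation.

By (1), the map $*$ is involutive and $s'(b)=(b,\beta(b))$ is multiplicative. Thus $*$ reverses products in $s(B)$, and it clearly does so in $N\otimes N$. For mixed products,
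$$(s(b)h)^*=h^t\delta(b^*)=h^*s'(b^*),\qquad (hs(b))^*=(\alpha(b^*)+\beta(b^*)\varphi)h^t=s'(b^*)h^* .$$
Finally $\rho((b,h)^*)^t\varphi=(\gamma(b)+\varphi h)\varphi=\varphi\rho(b,h)$. So $E$ is a cell extension, and the two constructions are mutually inverse.

(a) The hypothesis says that $\beta(p)=0$. Both assertions then follow from (2).

(b) Transversality says that $\varphi_1$ is invertible. The new extension contains the $*$-subalgebra $B\oplus(N\otimes N)\oplus(N_1\otimes N_1)$. In this subalgebra, $N_1\otimes N_1$ is an ideal with unit $\iota=\varphi_1^{-1}$ and quotient $E$. Taking the corner at $1-\iota$ removes this direct factor, and also removes $N\otimes N_1$ and $N_1\otimes N$. So the corner is $E$. $\square$

The next lemma is in the spirit of the Sturm sequences of Barge and Lannes [BL].

**Lemma 3.** *Let $L,L'$ be Lagrangians in a symplectic $R$-module $H$. For all large $m$, the Lagrangians $L\oplus(R^m)^\vee$ and $L'\oplus R^m$ in $H\perp\mathbb H(R^m)$ have a common transversal Lagrangian.*

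*Proof.* Every transversal pair is isomorphic to some $((R^m)^\vee,R^m)$. Such a pair has a common transversal, namely the graph of a unimodular symmetric form. So it suffices to obtain a common transversal after adding one transversal pair. Call $(L,L')$ *good* if this is possible.

Suppose that consecutive terms of $L_0,L_1,L_2,L_3$ are transversal. The diagonal of $(H,\Omega)\perp(H,-\Omega)$ is a Lagrangian transversal to both $L_0\oplus L_1$ and $L_3\oplus L_2$. Hence $(L_0,L_3)$ is good.

Next suppose that $(L,L')$ is good and that $L''$ is transversal to $L'$. Choose a transversal pair $(X,X')$ and a common transversal $W$ of $L\oplus X$ and $L'\oplus X'$. Choose $X''$ transversal to $X$ and $X'$. The previous paragraph applies to
$$L\oplus X,\quad W,\quad L'\oplus X',\quad L''\oplus X''.$$
So $(L,L'')$ is good.

Every Lagrangian has a transversal. Hence $(L,L)$ is good, and $\operatorname{Sp}(H)$ is transitive on Lagrangians. It remains to see that the graph of the transversality relation is connected. Over a Euclidean domain, $\operatorname{Sp}(H)$ is generated by elementary symplectic matrices [HO, §5.3]. Each of these fixes one member of the standard transversal pair. So $\operatorname{Sp}(H)$ preserves the component of that pair, and this component is the whole graph. $\square$

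## 5. Extending a cell from a corner

**Proposition 4.** *Let $B$ be a $*$-algebra with orthogonal projections $p_0,\dots,p_r$ of sum $1$, and put $B_0=p_0Bp_0$. Let $A\to B_0$ be a cell extension with module $C$. Assume that it has an $R$-linear section $\sigma$ commuting with $*$.*

*Then there is a cell extension $E\to B$, with module $N$ and orthogonal projections $\tilde p_0,\dots,\tilde p_r,\ v\otimes v$, such that:*

* *$\tilde p_i$ lifts $p_i$, and $\tilde p_i=0$ if $i\geq1$ and $p_i=0$;*
* *$v\in N$ satisfies $\varphi(v,v)=1$;*
* *the corner at $\tilde p_0$ is the given cell extension $A\to B_0$.*

*Proof.* **Step 0: we may assume $\sigma(1)=1$.** Replace $A,B,p_0$ by $A\times R$, $B\times R$, $(p_0,1)$, and extend $\sigma$ by sending the new unit to the new unit. A solution for these data gives a solution for the original data, by taking the corner complementary to $(0,1)\in A\times R$.

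**Step 1: make the section multiplicative.** This step is an algebraic version of Stinespring's dilation. Put
$$U=\{u\in\operatorname{Hom}_R(B_0,C):u(1)=0\},\qquad \omega(a,b)=\sigma(ab)-\sigma(a)\sigma(b)\in C\otimes C .$$
Choose any unimodular symmetric form on $U$. Then
$$A[U]=\begin{pmatrix}A&\operatorname{Hom}_R(U,C)\\U\otimes C&\operatorname{End}_R(U)\end{pmatrix},$$
where $U\otimes C$ is the space of linear maps $B_0\to C\otimes C$ vanishing at $1$. Define $s_0(b)=\left(\begin{smallmatrix}\sigma(b)&x(b)\\y(b)&z(b)\end{smallmatrix}\right)$ by
$$x(b)u=u(b),\qquad y(b)(a)=\omega(a,b),\qquad (z(b)u)(a)=u(ab)-\sigma(a)u(b).$$
Then $s_0(1)=1$. The four entries of the equation $s_0(b)s_0(b')=s_0(bb')$ are
$$\begin{aligned}
\sigma(b)\sigma(b')+\omega(b,b')&=\sigma(bb'),\\
\sigma(b)u(b')+(z(b')u)(b)&=u(bb'),\\
\omega(a,b)\sigma(b')+\omega(ab,b')-\sigma(a)\omega(b,b')&=\omega(a,bb'),\\
\omega(a,b)u(b')+(z(b)z(b')u)(a)&=u(abb')-\sigma(a)u(bb').
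\end{aligned}$$
Each follows by substituting the definitions. So $s_0$ is an algebra section of $A[U]\to B_0$.

Let $(H_0,L_0,L_0',W_0)$ be the corresponding $B_0$-quadruple. The map $(c,u)\mapsto\sigma(\cdot)c+u$ identifies $L_0=C\oplus U$ with $\operatorname{Hom}_R(B_0,C)$. Under this identification the action becomes $(bF)(a)=F(ab)$.

**Step 2: extend $H_0$ and $L_0$.** Let $V=C^\vee\subset W_0=(C\oplus U)^\vee$ be the space of functionals vanishing on $U$. Consider the module map $B_0\otimes V\to H_0$, $b\otimes\xi\mapsto b\xi$. For $F\in L_0$ we have
$$\Omega(F,b\xi)=\xi(F(b^*)).$$
This is a perfect pairing between $L_0$ and $B_0\otimes V$. So the map is injective, and its image is a complement to $L_0$.

The $C\otimes C$-component of $\beta(b)=s_0(b^*)^*-s_0(b)$ is $\sigma(b^*)^*-\sigma(b)=0$. Hence, for $\xi,\xi'\in V$,
$$\Omega(b\xi,b'\xi')=\xi'\big(\beta(b'^*b)\xi\big)=0 .$$
Thus $H_0=\mathbb H(B_0\otimes V)$ as a symplectic $B_0$-module, with $L_0=(B_0\otimes V)^\vee$.

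Put $P=Bp_0\otimes V$, $H=\mathbb H(P)$ and $L=P^\vee$. These are $B$-modules with $p_0H=H_0$ and $p_0L=L_0$.

**Step 3: extend $L_0'$.** The submodule $I=BL_0'$ of $H$ is isotropic, because
$$\Omega(bl,b'l')=\Omega(l,p_0b^*b'p_0\,l')=0\qquad(l,l'\in L_0').$$
So $I+(I^\perp\cap L)$ is an isotropic $B$-submodule. Since $I^\perp\cap L=(I+L)^\perp$, its rank is
$$\operatorname{rk}I+\big(\operatorname{rk}L-\operatorname{rk}I+\operatorname{rk}(I\cap L)\big)-\operatorname{rk}(I\cap L)=\operatorname{rk}L .$$
Its saturation $L'$ in $H$ is therefore a Lagrangian $B$-submodule. The space $p_0L'$ is isotropic in $H_0$ and contains $L_0'$, so $p_0L'=L_0'$.

**Step 4: extend $W_0$.** We have $H=\perp_ip_iH$, and $p_iL$, $p_iL'$ are Lagrangians of $p_iH$. Add to $(H,L,L')$ the triple $(\mathbb H(B^m),(B^m)^\vee,B^m)$, with $m$ large. If $p_i\neq0$, then $p_iB^m$ has rank at least $m$.

For each $i\ge1$, Lemma 3 now gives a common transversal in the $p_i$-component. In the $p_0$-component, take the sum of $W_0$ and a common transversal of the added pair. Let $W$ be the sum of all these transversals.

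We obtain a $B$-quadruple with $p_iW\subset W$ for all $i$. Let $E_1\to B$ be its cell extension, with section $s$. By Lemma 2(a), the $s(p_i)$ are orthogonal projections. By Lemma 2(a),(b), the extension $s(p_0)E_1s(p_0)$ has $A[U]$, and hence $A$, as a corner.

Put $\tilde p_0=1_A$ and $\tilde p_i=s(p_i)$ for $i\ge1$. Finally put $E=E_1[Rv]$ with $\varphi(v,v)=1$. $\square$

## 6. Proof of Theorem B

### Embedding as a corner

**Theorem 5.** *Let $A$ be as in Theorem B. There exist a highest weight algebra $S$ with weight poset $\Lambda^{\rm op}$, a projection $e$ orthogonal to all $e_\lambda$, and a $*$-isomorphism $A\cong eSe$ with the following properties.*

* *$ex\in\{0,x\}$ for all $x\in X_\lambda$.*
* *The elements of $X_\lambda$ fixed by $e$ can be indexed as $x^\lambda_i$, $i\in\mathcal I(\lambda)$, so that*
$$c^\lambda_{ij}\equiv x_i^\lambda(x_j^\lambda)^*\pmod{S^{<\lambda}}.\tag{3}$$

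All inequalities in this section refer to the order of $\Lambda$, which is the cell poset of $S$.

*Proof.* We use induction on $|\Lambda|$. For $\Lambda=\emptyset$ take $S=0$.

Let $\mu$ be minimal and put $J=A^{\le\mu}=C\otimes C$, where $C$ is the cell module. Let $S',e',e'_\lambda,X'_\lambda$ be a solution for $A/J$.

The set $\Gamma=\{\lambda:\lambda\not\ge\mu\}$ is downward closed. Put $K=A^\Gamma$ and $B=S'/S'^{\,\Gamma}$. By (3) and unitriangularity, $e'S'^{\,\Gamma}e'=(K+J)/J$. So the corner of $B$ at the image of $e'$ is $A/(K+J)$.

The cell extension $A/K\to A/(K+J)$ has a linear section commuting with $*$, given by the cellular basis. Apply Proposition 4 to it. As projections, use the images in $B$ of
$$e',\qquad e'_\lambda\ (\lambda\ne\mu),\qquad 1-e'-\textstyle\sum_\lambda e'_\lambda,\tag{4}$$
with $p_0$ the image of $e'$. Let $E$ be the resulting extension and form the fibre product
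$$S=S'\times_BE .$$
It maps onto $S'$ with kernel $N\otimes N$.

Each projection $p'$ in (4) lifts to $p=(p',\tilde p)\in S$. This defines $e$, and $e_\lambda$ for $\lambda\neq\mu$. Put $e_\mu=(0,v\otimes v)$. These projections are orthogonal. Since $J\cap K=0$,
$$eSe=A/J\times_{A/(J+K)}A/K=A .$$

Each $x'\in X'_\lambda$ lies in $p'S'e'_\lambda$ for one projection $p'$ in (4). Lift it to an element $x\in pSe_\lambda$. Choose $e_\lambda$ as the lift of $e'_\lambda$, and choose $x=(x',0)$ when $\lambda\in\Gamma$. These choices are consistent, because $e_\lambda=(e'_\lambda,0)$ for $\lambda\in\Gamma$. This defines $X_\lambda$ for $\lambda\ne\mu$.

Choose a basis of $N$ adapted to the orthogonal projections $\tilde p_i$ and $v\otimes v$. We take it to contain $v$ and the standard basis of $\tilde p_0N=C$. Let $X_\mu$ consist of the elements $n\otimes v$ with $n$ in this basis. Then $(n\otimes v)(n'\otimes v)^*=n\otimes n'$.

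The products $xy^*$ therefore form a basis of $S$. By construction, $e$ and each $e_\nu$ either fix or kill each $x$. We check the cellular multiplication rule and (3) in three cases.

* For $\lambda=\mu$, they follow from the definition of a cell extension.
* For $\lambda>\mu$, they hold in $S'$, and the kernel of $S\to S'$ lies in $S^{<\lambda}$.
* For $\lambda\in\Gamma$, all terms lie in the ideal $S'^{\,\Gamma}\times0$, which maps injectively to $S'$. $\square$

### Passing to a tilting module

Take $S$ and $e$ from Theorem 5. By Theorem A, choose a $\lambda$-model $D_\lambda$ for $S$, with distinguished vector $w_\lambda$. Its weights are $\ge\lambda$. Put
$$D=\perp_\lambda D_\lambda,\qquad Q=\operatorname{End}_S(D),$$
and let $\varepsilon_\lambda\in Q$ be the projection onto $D_\lambda$.

**The algebra $Q$.** Form frames of $D$ from frames of its summands, using the identity as the $\lambda$-frame of $D_\lambda$. Each member of the $\lambda$-frame of $D$ has its adjoint in some $\varepsilon_\nu Q\varepsilon_\lambda$, and one of these adjoints is $\varepsilon_\lambda$. By Theorem A(2), the adjoints make $Q$ a highest weight algebra with weight poset $\Lambda$.

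Restriction to $\Delta_S(\lambda)\subset D_\lambda$ gives a $Q$-linear map $Q\varepsilon_\lambda\to\operatorname{Hom}_S(\Delta_S(\lambda),D)$. It kills $Q^{>\lambda}\varepsilon_\lambda$, because $\lambda$ is not a weight of $D_\nu$ for $\nu>\lambda$. It sends the adjoints of the $\lambda$-frame to a basis. Hence
$$\Delta_Q(\lambda)\cong\operatorname{Hom}_S(\Delta_S(\lambda),D).$$

**The tilting modules.** By Lemma 1(b), $\operatorname{Hom}_S(-,D)$ is exact on $\Delta_S$-filtered modules. Applying it to $Se$ and $Se_\lambda$ shows that
$$T=eD,\qquad T_\lambda=e_\lambda D$$
are $\Delta_Q$-filtered. They are orthogonal summands of the $Q$-module $D$, so they are symmetric tilting modules. The space $\varepsilon_\nu T_\lambda=e_\lambda D_\nu$ vanishes unless $\nu\le\lambda$, and it equals $Rw_\lambda$ for $\nu=\lambda$. So $T_\lambda$ is a $\lambda$-model for $Q$.

**The frames.** We claim that the maps $(x_i^\lambda)^*:T\to T_\lambda$, given by the action of $S$, form a $\lambda$-frame.

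We have $T[\lambda]=e(D_\lambda/Z)$, where $Z=\varepsilon_\lambda Q^{>\lambda}D$. This $Z$ is the sum of the images of all $S$-maps $D_\nu\to D_\lambda$ with $\nu>\lambda$. It lies in the kernel of $\pi:D_\lambda\to\nabla_S(\lambda)$, since $D_\nu[\lambda]=0$.

Conversely, $\ker\pi$ is filtered by modules $\nabla_S(\nu)$ with $\nu>\lambda$. By Lemma 1(b), the surjection of $D_\nu$ onto any such factor lifts to the corresponding term of the filtration. Hence $Z=\ker\pi$.

Thus $T[\lambda]=e\nabla_S(\lambda)$. Its dual $e\Delta_S(\lambda)$ has the basis $x_i^\lambda$. The identity $((x_i^\lambda)^*t,w_\lambda)=\pi(t)(x_i^\lambda)$, for $t\in eD_\lambda$, now proves the claim.

By Theorem A(2), the elements $x_i^\lambda(x_j^\lambda)^*$ act as a basis of $\operatorname{End}_Q(T)$. They also form a basis of $eSe=A$. So the action gives a $*$-isomorphism
$$A\cong\operatorname{End}_Q(T).$$
Over a field, choose frames into the indecomposable tilting modules with the same functionals $[(x_i^\lambda)^*]$. By $(\dagger)$ and (3), the resulting basis agrees with $c^\lambda_{ij}$ modulo lower cells.

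**Recovering the basis exactly.** Fix $\lambda$. By (3),
$$c^\lambda_{ij}=x^\lambda_i(x^\lambda_j)^*+\sum_{\nu<\lambda}\sum_{k,l}z^\nu_{ik,jl}\,x_k^\nu(x_l^\nu)^* .$$
Applying $*$ shows that each matrix $z^\nu$, indexed by $\mathcal I(\lambda)\times\mathcal I(\nu)$, is symmetric. Let $U_\nu$ be the free module with the unimodular Gram matrix $\left(\begin{smallmatrix}z^\nu&1\\1&0\end{smallmatrix}\right)$. Let $u^\nu_{ik}$ be the first half of its basis. Then
$$T'_\lambda=T_\lambda\perp\big(\perp_{\nu<\lambda}U_\nu\otimes T_\nu\big)$$
is again a $\lambda$-model. The maps
$$f_i^\lambda(t)=(x_i^\lambda)^*t+\sum_{\nu<\lambda}\sum_ku^\nu_{ik}\otimes(x_k^\nu)^*t$$
form a frame with values in $T'_\lambda$, and $(f_i^\lambda)^*f_j^\lambda=c^\lambda_{ij}$. This proves Theorem B. $\square$

The Corollary follows from Theorem B and parts 2 and 3 of Theorem A.

## 7. Proof of Theorem C

Let $R=k[t^2,t^3]$. Let $A$ be the commutative $R$-algebra with basis $1,x,y$ and
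$$x^2=t^2y,\qquad xy=t^3y,\qquad y^2=t^4y .$$
With $F=k(t)$, it is the subalgebra of $F\times F[\eta]/(\eta^2)$ given by $x=(t^3,\eta)$ and $y=(t^4,0)$. It is cellular, with the identity involution and the cells $y<x<1$.

Suppose that $A\cong\operatorname{End}_Q(T)$ with $T$ a symmetric tilting module. Since the rank is $3$, the basis of Theorem A has exactly three nonempty cells, each of size one. Let $\mu,\lambda$ be the first two in a linear refinement of the order. Let $y'$ and $x'=f^*f$ be their basis elements, where $f:T\to T_\lambda$. Then $Ry'$ and $Ry'+Rx'$ are ideals, and they are direct summands over $R$.

The one-dimensional ideals of $F\otimes A$ are $Fy$ and $F(tx-y)$. The second meets $A$ in $t^2k[t]\,(tx-y)$, which is not free over $R$. Hence $y'\in k^\times y$. Since $A/Ry=R[x]/(x^2)$, it follows that $x'\in k^\times(x+ry)$ for some $r\in R$. Consequently
$$x'^2=by',\qquad x'y'=cy',\qquad y'^2=dy',$$
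where $b,c,d\in R$ vanish at $t=0$ to orders exactly $2,3,4$.

Apply Theorem A to $T\perp T_\lambda$. Use the chosen frames of $T$ together with frames of $T_\lambda$, whose $\lambda$-frame is the identity. The cell module at $\mu$, with its form $\varphi$, splits as $Rn\perp N_1$ according to the two summands. Here $y'=n\otimes n$, $\varphi(n,n)=d$ and $x'n=cn$.

Only the cells $\lambda$ and $\mu$ can occur in $\operatorname{Hom}_Q(T_\lambda,T)$. So
$$\operatorname{Hom}_Q(T_\lambda,T)=Rf^*\oplus(n\otimes N_1).$$
Write $x'f^*=af^*+n\otimes v$. Multiplying on the right by $f$ and using $x'^2\in Ry'$ gives $a=0$. Put $w=fn\in N_1$. Then
$$c\,n\otimes v=x'^2f^*=b\,y'f^*=b\,n\otimes w .$$
Thus $w=\tau v$, where $\tau=c/b$ has order $1$. Contravariance gives $\varphi(w,N_1)\subset dR$ and $\varphi(w,w)=cd$. Hence $\varphi(v,N_1)$ vanishes to order at least $3$, and $\varphi(v,v)$ has order exactly $5$.

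Both $v$ and $\tau v$ have coordinates in $R$, whose elements have no linear term. So $v$ has no constant term, and
$$v=t^2v_2+t^3v_3+O(t^4).$$
The Gram matrix of $N_1$ is $G_0+O(t^2)$, with $G_0$ a symmetric matrix over $k$. The bound on $\varphi(v,N_1)$ gives $G_0v_2=0$. Therefore
$$\varphi(v,v)=t^4\,v_2^{\mathsf T}G_0v_2+2t^5\,v_3^{\mathsf T}G_0v_2+O(t^6)=O(t^6).$$
This is a contradiction. $\square$

## References

[An] H. H. Andersen, *Tilting modules and cellular categories*, arXiv:1912.00817.

[AST] H. H. Andersen, C. Stroppel, D. Tubbenhauer, *Cellular structures using $U_q$-tilting modules*, Pacific J. Math. 292 (2018), 21–59.

[BL] J. Barge, J. Lannes, *Suites de Sturm, indice de Maslov et périodicité de Bott*, Birkhäuser, 2008.

[BS] J. Brundan, C. Stroppel, *Semi-infinite highest weight categories*, Mem. Amer. Math. Soc. 293 (2024).

[BT] G. Bellamy, U. Thiel, *Cellularity of endomorphism algebras of tilting objects*, Adv. Math. (2022), arXiv:2107.07887.

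[Cr] T. Cruz, *Characteristic tilting modules and Ringel duality in the Noetherian world*, arXiv:2405.00729.

[DG] S. Doty, A. Giaquinto, *Cellular bases of generalized $q$-Schur algebras*, arXiv:1012.5983.

[Do] S. Doty, *Presenting generalized $q$-Schur algebras*, arXiv:math/0305208.

[DR1] V. Dlab, C. M. Ringel, *Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring*, Proc. Amer. Math. Soc. 107 (1989), 1–5.

[DR2] V. Dlab, C. M. Ringel, *A construction for quasi-hereditary algebras*, Compositio Math. 70 (1989), 155–175.

[GL] J. J. Graham, G. I. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996), 1–34.

[HO] A. J. Hahn, O. T. O'Meara, *The classical groups and K-theory*, Springer, 1989.

[KM] A. Kleshchev, R. Muth, *Based quasi-hereditary algebras*, J. Algebra 558 (2020), 504–522.

[Ri] C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991), 209–223.
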